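# Normal Functions over Subvarieties of Unitary Shimura Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the number of moduli of a variation of Hodge structure of level at least three that carries a normal function. For families of abelian varieties of Weil type and normal functions in the third exterior power, we determine when the bound is attained. The abelian varieties must then be isogenous to Prym varieties of cyclic triple covers, and the normal function must come from the Prym–Ceresa cycle.

*2020 Mathematics Subject Classification:* 14D07; 14C25; 14H40; 14H42; 14G35

## 1 Introduction

A homologically trivial cycle on the very general member of a family of varieties spreads out over an étale neighborhood of the base, where its Abel–Jacobi invariants form a normal function. The components in variations of level at least three depend only on the class of the cycle in the Griffiths group. They make up the reduced Abel–Jacobi map $\overline{\mathrm{AJ}}$.

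Ceresa [Ce] showed that $\overline{\mathrm{AJ}}\neq0$ for the very general Jacobian of genus at least three. Nori [No] showed that $\overline{\mathrm{AJ}}=0$ for the very general abelian variety of dimension at least four. Keast and Kerr [KK] extended Nori's theorem to other locally symmetric varieties. In particular, $\overline{\mathrm{AJ}}=0$ for very general Weil abelian $2p$-folds when $p\ge4$. For $p=3$, on the other hand, they obtained a nonzero normal function from the *Prym–Ceresa cycle*: the image of $\hat C-\hat C^-$ in the Prym variety of an étale cyclic triple cover $\hat C\to C$.

These vanishing theorems lead to the question, raised in [KK], of which subvarieties do support normal functions of higher level. The expectation there is that such loci resemble moduli spaces of curves. For example, the Prym varieties above fill out only $3p$ of the $p^2$ moduli of Weil $2p$-folds. We prove that there is no larger locus, and no other locus of the same size. A subvariety is called *Hodge generic* if it lies in no proper special subvariety.

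**Theorem** (Corollary 4.6). *Let $p\ge4$, and let $S$ be a Hodge generic subvariety of a moduli space of Weil abelian $2p$-folds, for any imaginary quadratic field and any polarization. Suppose that $\overline{\mathrm{AJ}}$ is nonzero on cycles of dimension one or of codimension two on the very general member $A$. Then $\dim S\le 3p$. If equality holds, the field is $\mathbb Q(\sqrt{-3})$ and $A$ is isogenous to the Prym variety of a very general étale cyclic triple cover of a curve of genus $p+1$. Conversely, these Prym varieties satisfy the hypotheses, and the image of $\overline{\mathrm{AJ}}$ in either degree has rank two.*

This solves a Schottky problem, up to isogeny, by a condition that mentions neither a curve nor a theta divisor. The cycle is not needed either, since an abstract normal function suffices. The full result allows any CM field and any signature.

**Theorem** (Theorems 4.4 and 4.5). *Let $S$ parametrize a Hodge generic family of abelian varieties with multiplication by a CM field $\mathbb K$, of signature $(p,q)$ at one embedding, where $p\geq4$. Suppose that $(\bigwedge^3_{\mathbb K}H^1)^\vee(-1)$ has a nontorsion admissible normal function $\nu$ over an étale neighborhood. Then the family has at most $3q$ moduli. If it has exactly $3q$, then:*

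1. *$\mathbb K=\mathbb Q(\sqrt{-3})$ and $q\le p\le 2q+1$;*
2. *up to isogeny, it is a complete family of Prym varieties of cyclic triple covers of curves of genus $2q-p+1$, branched at $3(p-q)$ points with equal local monodromy;*
3. *$\nu$ is a $\mathbb K$-multiple of the Prym–Ceresa normal function, and so comes from an algebraic cycle.*

*All these families occur.*

The inequality is a case of a bound for arbitrary variations (Theorem 2.3), which is also attained by the Ceresa normal function and by the Fano normal function of [CNP]. The bound rests on functional transcendence. Related arguments have been used by Baldi, Klingler and Ullmo [BKU] for Hodge loci, by Khelifa [Kh1, Kh2] for dimensions of pure period images and for mixed Hodge loci, and by Gao and Zhang [GZ] for ranks of normal functions. The rank formula of [GZ] bounds $\dim S$ by the Hodge number $h^{-1,0}$, which for Weil $2p$-folds is cubic in $p$.

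Most of the paper concerns the case of equality. Griffiths [Gr] and Collino and Pirola [CP] recovered curves of low genus from infinitesimal invariants of cycles already known to come from those curves. Here there is no curve to begin with. In Section 3 we show that a determinant formed from the infinitesimal invariant is the Chow form of a reduced curve. In Section 4 we extract a cubic differential from the motion of this curve, and prove that the periods of its cube root reproduce the given variation.

We do not classify supports of smaller dimension, nor the extremal supports for other representations.

## 2 The dimension of a support

Throughout, $S$ is a smooth connected quasi-projective variety of positive dimension. Variations are polarizable and have an integral structure. Normal functions are admissible and are taken modulo torsion. We replace $S$ by étale neighborhoods without comment; this does not kill a nonzero normal function. In particular, algebraic monodromy groups over $S$ may be assumed connected.

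### 2.1 Monodromy of normal functions

Let $\mathcal V_0$ be a variation of weight $-1$ on $S$ satisfying the following condition.

**(H)** *The period map is generically an immersion, and the very general fiber $V_0$ is a simple rational Hodge structure.*

Let $\nu_1,\dots,\nu_r$ be normal functions for $\mathcal V_0$ that are linearly independent over $\operatorname{End}(V_0)$. With $\mathcal V=\mathcal V_0^{\oplus r}$, the dual of the extension they define is an admissible variation
$$0\to\mathbb Q(0)\to\mathcal N\to\mathcal V^\vee\to0 .$$
Its connection and Hodge bundles are algebraic. Write $\mathbf 1$ for the generator of $\mathbb Q(0)$. Then $F^1\mathcal N\cong F^1\mathcal V^\vee$, and $\mathbf 1\notin F^1\mathcal N$. On fibers, we embed $V$ in $\mathfrak{gl}(N)$ by letting $v$ act as $\ell\mapsto\ell(v)\mathbf 1$.

**Lemma 2.1.** *Let $Z\subset S$ be an irreducible subvariety of positive dimension through a very general point $s$. Let $\mathfrak p_Z$ be the Lie algebra of the algebraic monodromy group of $\mathcal N$ on a resolution of $Z$. Then $V\subset[\mathfrak p_Z,\mathfrak p_Z]$.*

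*Proof.* By André's normality theorem [An], both $\mathfrak p_S$ and $\mathfrak p_Z$ are ideals in the Mumford–Tate Lie algebra at $s$. Hence $\mathfrak p_S\cap V$ is a Hodge substructure of $V$.

If this substructure is proper, it is killed by a nonzero morphism $V\to V_0$. The corresponding combination of the $\nu_i$ then has reductive monodromy, so its extension splits as a local system. By (H), $V_0$ has no monodromy invariants. The theorem of the fixed part therefore splits the extension as a variation, contrary to independence. Thus $V\subset\mathfrak p_S$, and $[\mathfrak p_Z,V]\subset\mathfrak p_Z$.

The period map is not constant on $Z$, so $\mathfrak p_Z\cdot V_0$ is a nonzero Hodge substructure of $V_0$. It is therefore all of $V_0$. Hence $[\mathfrak p_Z,V]=V$, and the lemma follows. ∎

### 2.2 Stationary subbundles

A subbundle $\mathcal L$ of a flat bundle is *stationary* along a tangent vector $\zeta$ if $\nabla_\zeta\mathcal L\subset\mathcal L$. The following statement is our only use of transcendence. Its proof adapts the differential proof of the Ax–Schanuel theorem in [BCFN].

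**Proposition 2.2.** *Let $Y\to S$ be a dominant morphism of irreducible varieties. Let $\mathcal L\subset F^1\mathcal N_Y$ be an algebraic subbundle whose fibers meet $F^2\mathcal N_Y$ nontrivially. At a general point of $Y$, every tangent vector along which $\mathcal L$ is stationary maps to zero in $TS$.*

*Proof.* Shrink $Y$ so that it is smooth and all the ranks involved are constant. If the assertion fails, there is an analytic arc in $Y$ along which $\mathcal L$ is flat, and whose image in $S$ is nonconstant and contains a very general point.

Lift the arc horizontally to the bundle of frames $\varphi\colon N\to\mathcal N_y$, and let $Z$ be its Zariski closure. For a fixed subspace $L\subset N$, the equation $\varphi(L)=\mathcal L_y$ holds on the arc, and hence on $Z$.

Let $Z^\circ\subset Z$ be a smooth dense open subset on which the algebraic one-form $\vartheta=\varphi^{-1}\nabla\varphi$ has constant rank. In a flat trivialization, $\vartheta=\varphi^{-1}d\varphi$. By the constant rank theorem, the image of $\vartheta$ is locally constant along the fibers of $\varphi$. It is therefore constant on a piece of the arc. By Zariski density, it is a constant subspace $\mathfrak h\subset\mathfrak{gl}(N)$ on $Z^\circ$.

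The Maurer–Cartan equation makes $\mathfrak h$ a Lie algebra. The monodromy of $\mathcal N$ on $Z^\circ$ lies in the corresponding analytic subgroup. Now $\mathfrak h$ contains the derived algebra of its algebraic hull [Bo, 7.9]. Applying Lemma 2.1 to the closure of the image of $Z$ in $S$, we get $V_y\subset\varphi\mathfrak h\varphi^{-1}$.

It follows that for each $v\in V_y$ there is a tangent vector $\zeta$ with
$$\nabla_\zeta\ell\equiv\ell(v)\mathbf 1\pmod{\mathcal L}$$
for all local sections $\ell$ of $\mathcal L$. Take $\ell$ in $\mathcal L\cap F^2$, and choose $v$ with $\ell(v)\ne0$. Griffiths transversality gives $\mathbf 1\in F^1$, a contradiction. ∎

### 2.3 The bound

Fix a fiber $V_0$, and let $G$ be the algebraic monodromy group of $\mathcal V_0$. Its Lie algebra $\mathfrak g$ is a Hodge substructure of $\operatorname{End}V_0$.

**Theorem 2.3.** *Suppose $\mathcal V_0$ satisfies* (H) *and has a nonzero normal function. Then for every nonzero vector $\ell\in F^2V_0^\vee$ of pure Hodge type,*
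$$\dim S\le\dim\big(\mathfrak g^{-1,1}\cdot\ell\big).$$

*Proof.* The lifted period map takes values in a single $G$-orbit. So the frames $\varphi$ of the flat $G$-structure that respect Hodge filtrations form an algebraic principal $F^0G$-bundle $Y\to S$. Let $\mathcal L\subset F^2\mathcal N_Y$ be spanned by the lift of $\varphi(\ell)$.

At a general point, $\varphi^{-1}\nabla\varphi$ identifies $TY$ with a subspace between $F^0\mathfrak g$ and $F^{-1}\mathfrak g$. This subspace meets $\mathfrak g^{-1,1}$ in dimension $\dim S$. If the inequality fails, some nonvertical tangent vector therefore kills $\varphi(\ell)$. The derivative of the lift of $\varphi(\ell)$ along this vector lies in $F^1\mathcal N\cap\mathbb C\mathbf 1=0$. This contradicts Proposition 2.2. ∎

Such an $\ell$ exists exactly when the level is at least three. For Hodge generic subvarieties of $\Gamma\backslash D$, the theorem gives the following bounds. Here $E$ is the standard representation, the $e_i$ are independent vectors of type $(1,0)$, and the $f_i$ are of type $(0,1)$ and orthogonal to the $e_i$.

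| $D$ | representation | $\ell$ | bound |
|---|---|---|---|
| $\mathrm{III}_g$ | $\bigwedge^{2m+1}_0E$ | $e_1\wedge\dots\wedge e_{m+2}\wedge f_1\wedge\dots\wedge f_{m-1}$ | $(m+2)(g-m+1)-\binom{m+2}2$ |
| $\mathrm{II}_n$ | $\bigwedge^3E$ | $e_1\wedge e_2\wedge e_3$ | $3n-6$ |
| $\mathrm I_{p,q}$ | $\bigwedge^3E$ | $e_1\wedge e_2\wedge e_3$ | $3q$ |
| $\mathrm I_{p,q}$ | $(\bigwedge^2E\otimes E^\vee)_0$ | $e_1\wedge e_2\otimes e'$, with $e'(E^{1,0})=0$ | $p+2q-2$ |

The first row gives $3g-3$ for $m=1$, and $10$ for $(g,m)=(5,2)$. These are the numbers of moduli of curves and of cubic threefolds.

## 3 The curve attached to an extremal normal function

### 3.1 Local description

Let $\mathcal A\to S$ be a polarized abelian scheme with an action, up to isogeny, of a CM field $\mathbb K$ on which the Rosati involution is complex conjugation. Assume that the classifying map is generically finite with Hodge generic image. Equivalently, it is generically finite and the algebraic monodromy group is the full special unitary group. Let $\mathcal E\subset\mathcal H^1_{\mathbb C}$ be the eigenspace of one embedding of $\mathbb K$, with $h^{1,0}=p\ge4$ and $h^{0,1}=q$. Put
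$$\mathcal V_0=\big(\textstyle\bigwedge^3_{\mathbb K}\mathcal H^1\big)^\vee(-1).$$

The complex summands of $\mathcal V_0$ are irreducible and Galois conjugate. They are pairwise nonisomorphic under the Mumford–Tate group: monodromy distinguishes them unless $p+q=6$, and then the Hodge numbers distinguish $\bigwedge^3\mathcal E$ from its conjugate. So (H) holds, and $\operatorname{End}(V_0)=\mathbb K$. By Theorem 2.3, a nonzero normal function $\nu$ forces $\dim S\le3q$.

**From now until the end of Section 4.3, assume $\nu\neq0$ and $\dim S=3q$.** We also allow $\nu$ to be a nontrivial complex combination $\sum c_i\nu_i$ of $\mathbb K$-independent normal functions. This just means that we restrict $\mathcal N$ along $\bigwedge^3\mathcal E\to\mathcal V^\vee_{\mathbb C}$, $\ell\mapsto(c_i\ell)_i$.

Locally on $S$, choose a flat splitting $\mathcal E=W\oplus Q$ in which $\mathcal E_s^{1,0}$ is the graph of $\tau(s)\colon W\to Q$. Identify $W$ with this graph by $w\mapsto w_s=w+\tau(s)w$. After a flat splitting of $\mathcal N$, the subbundle $F^1\mathcal N$ gives a holomorphic functional $\tilde\nu$ on $F^2\bigwedge^3\mathcal E$. Define $X(s)\colon\bigwedge^2W\to Q^\vee$ by
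$$X(\alpha,\beta)(b)=\tilde\nu(\alpha_s\wedge\beta_s\wedge b).$$
Transversality says that
$$d\big(\tilde\nu(\alpha_s\wedge\beta_s\wedge\gamma_s)\big)=(d\tau\wedge X)(\alpha,\beta,\gamma),$$
where $\wedge$ multiplies in $\bigwedge W^\vee$ and contracts $Q$ with $Q^\vee$.

Let $s$ be general and $T=T_sS$. We represent $z\in T$ by the pair $(\xi,\phi)=(d\tau(z),dX(z))$. Taking the exterior derivative of the last equation gives
$$\Omega(z,z'):=\xi\wedge\phi'-\xi'\wedge\phi=0\quad\text{in }\textstyle\bigwedge^3W^\vee,\qquad z,z'\in T.\tag{3.1}$$

For a plane $U\subset W$ and a nonzero $a\in W^\vee$, put
$$R_U=\{z\in T:\ \xi(U)=0,\ \phi(\textstyle\bigwedge^2U)=0\},\qquad Z_a=\bigcap_{U\subset\ker a}R_U .$$
The elements of $Z_a$ are those of the form
$$z=(a\otimes b,\ a\wedge\psi),\qquad b\in Q,\quad\psi\in W^\vee\otimes Q^\vee .$$
To such an element we attach $t(z)=\psi(b)\in W^\vee/\mathbb Ca$, which is quadratic in $z$.

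**Lemma 3.1.** *The spaces $R_U$ and $Z_a$ are independent of the splittings and depend algebraically on $(s,U)$ and $(s,a)$. For general $s$, the following hold.*

(a) *$R_U=0$ for general $U$. In particular, $z\mapsto(\xi,\phi)$ is injective.*

(b) *$\dim R_U\le1$ at the general point of any algebraic family of hypersurfaces in $\operatorname{Gr}(2,W)$ over $S$.*

(c) *Let $[a]\in\mathbb P(W^\vee)$ depend algebraically on a point of a variety dominating $S$. At a general point, no tangent vector that keeps $[a]$ fixed maps to a nonzero element of $Z_a$.*

(d) *Let $\Pi_s\subsetneq W^\vee$ be an algebraic family of subspaces. There is no curve in $\mathbb P(\Pi_s)$ whose general point $[a]$ admits a nonzero $z\in Z_a$ along which $\Pi$ is stationary.*

*Proof.* On the Grassmann bundle of planes $U\subset\mathcal E^{1,0}_s$, let $\mathcal L\subset F^1\mathcal N$ be the lift of $\bigwedge^2U\wedge\mathcal E$. It meets $F^2\mathcal N$. It is stationary along a vector $(z,\dot U)$ exactly when $\dot U=0$ in $W$ and $z\in R_U$. This proves the first sentence.

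Now apply Proposition 2.2. For (a), use the whole Grassmann bundle. For (b), use the family of hypersurfaces, whose tangent space meets every two-dimensional space of vectors $(z,0)$. For (c), use the variety of planes $U\subset\ker a$.

For (d), use the variety of pairs $(\alpha,\beta)$ with $\alpha$ annihilating $\Pi$, and set $U=\langle\alpha,\beta\rangle$. A general $\beta$ vanishes at a general point $[a]$ of the curve. The corresponding $z$ lies in $R_U$, and keeping $\alpha,\beta$ fixed along $z$ is tangent to the variety of pairs. ∎

### 3.2 A Chow form

Let $\Delta(\alpha,\beta)$ be the determinant of
$$T\to Q\oplus Q\oplus Q^\vee,\qquad z\mapsto(\xi\alpha,\xi\beta,\phi(\alpha,\beta)).$$
By Lemma 3.1(a), it is a nonzero section of $\mathcal O(2q)$ on $\operatorname{Gr}(2,W)$. Call $\alpha$ *regular* if $\Delta(\alpha,\cdot)\not\equiv0$. Then $z\mapsto\xi\alpha$ maps $T$ onto $Q$, and its kernel $T_\alpha$ has dimension $2q$.

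For regular $\alpha$, define
$$m_\gamma\colon T_\alpha\to Q\oplus Q^\vee,\qquad z\mapsto(\xi\gamma,\phi(\alpha,\gamma)),$$
and give the target its standard symmetric bilinear form. Evaluating (3.1) on $(\alpha,\gamma,\delta)$ gives
$$\langle m_\gamma z,m_\delta z'\rangle=\langle m_\delta z,m_\gamma z'\rangle .$$
Fix $\beta$ with $m_\beta$ invertible, and use $m_\beta$ to transport the form to $T_\alpha$. The operators $A_\gamma=m_\beta^{-1}m_\gamma$ are then self-adjoint and commute, as in Cartan's theory of exteriorly orthogonal forms. We have $A_\alpha=0$ and $A_\beta=1$. For $z\in Z_a$ with $a(\alpha)=0$,
$$\langle z,z\rangle=-2a(\beta)^2\,t(z)(\alpha).\tag{3.2}$$

**Proposition 3.2.** *The section $\Delta$ is the Chow form of an effective one-cycle $C$ of degree $2q$ in $\mathbb P(W^\vee)$. For regular $\alpha$, the joint eigenvalues of the $A_\gamma$ are the points $[a]$ of $C$ on the hyperplane $\alpha$, normalized by $a(\beta)=1$. The joint eigenspace of $a$ is $Z_a$, and the dimension of the generalized eigenspace is the intersection multiplicity.*

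*Proof.* Let $z$ be a joint eigenvector with eigenvalue $a$. Then $\xi\gamma=0$ and $\phi(\alpha,\gamma)=0$ for $\gamma\in\ker a$. For $\gamma,\delta\in\ker a$ and any $z'\in T$, equation (3.1) on $(\alpha,\gamma,\delta)$ reduces to $\phi(\gamma,\delta)(\xi'\alpha)=0$. The vectors $\xi'\alpha$ fill $Q$, so $z\in Z_a$. The converse is immediate.

The closed set $\{[a]:Z_a\ne0\}$ thus meets each regular hyperplane in a nonempty finite set, and so has dimension one. For general $\alpha$, the polynomial $\Delta(\alpha,\gamma)$ is proportional to $\det A_\gamma$. It therefore vanishes exactly when the plane $\langle\alpha,\gamma\rangle$ is annihilated by a point on a one-dimensional component of this set. Planes containing no general $\alpha$ have codimension at least two. Hence the divisor of $\Delta$ is a positive combination of the Chow hypersurfaces of these components. Factoring $\det A_\gamma$ gives the multiplicities. ∎

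In particular, $\alpha$ is regular unless its hyperplane contains a component of $C$. So the irregular vectors have codimension at least two.

### 3.3 Multiple components

For regular $\alpha$, let $\Sigma\subset S$ be the germ on which $\tau\alpha$ is constant. It is smooth, with tangent spaces $T_\alpha$. The map $s\mapsto(\tau\beta,X(\alpha,\beta))$ is a coordinate system on $\Sigma$ in which $\langle\ ,\ \rangle$ is constant. Write $\partial$ for differentiation in these coordinates.

The self-adjoint operator $A_\gamma$ is the Jacobian matrix of $s\mapsto(\tau\gamma,X(\alpha,\gamma))$. Hence
$$h_\gamma(u,v,w)=\langle(\partial_uA_\gamma)v,w\rangle\quad\text{is symmetric in }u,v,w.\tag{3.3}$$
This is the structure of commuting Hamiltonian systems of hydrodynamic type [Ts]. The next proof is an instance of the linear degeneracy of Jordan blocks in such systems; compare [VF].

**Proposition 3.3.** *The cycle $C$ is reduced. At a smooth point $[a]$, the space $Z_a$ is a line, and for $0\ne z\in Z_a$ the vectors $a$ and $t(z)$ span the affine tangent line.*

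*Proof.* Suppose a component has multiplicity $\mu\ge2$. Take $\alpha$ general, and let $[a]$ be a point of this component on the hyperplane $\alpha$. It varies holomorphically on $\Sigma$. Normalize $a(\beta)=1$. For general $\gamma$, put $A=A_\gamma$ and $\lambda=a(\gamma)$.

The eigenvalue $\lambda$ has constant multiplicity $\mu$. Its eigenspace is $R_U$ for $U=\langle\alpha,\gamma-\lambda\beta\rangle$, which is a line by Lemma 3.1(b). So the generalized eigenspace has a basis $e_1,\dots,e_\mu$ with
$$(A-\lambda)e_i=e_{i-1},\qquad\langle e_i,e_j\rangle=\delta_{i+j,\mu+1},\qquad e_0=0,\quad e_1\in Z_a .$$

Let $\pi$ be the spectral projector. Differentiate $\operatorname{tr}\big(\pi(A-\lambda)^r\big)=0$ in the direction $e_r$, and set
$$S_r=\sum_{i+j=\mu+2-r}h_\gamma(e_r,e_i,e_j).$$
The term involving $\partial\pi$ has trace zero. We obtain $S_1=\mu\,\partial_{e_1}\lambda$, and $S_r=0$ for $2\le r\le\mu$.

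Together, these sums run over all triples of positive integers with sum $\mu+2$. Symmetry of $h_\gamma$ therefore gives
$$\sum rS_r=\frac{\mu+2}{3}\sum S_r.$$
Since $\mu\ne1$, we get $S_1=0$. This holds for general $\gamma$, so $\partial_{e_1}a=0$, contrary to Lemma 3.1(c).

Now let $[a]$ be a smooth point. A general hyperplane through it gives a simple eigenvalue. So $Z_a$ is a nonisotropic line, and $t(z)\neq0$ by (3.2). A hyperplane that contains both $a$ and $t(z)$ is either irregular or, by (3.2), tangent to $C$ at $[a]$. If the general such hyperplane is regular, then $\langle a,t(z)\rangle$ is the tangent line. Otherwise all these hyperplanes contain one component of $C$. That component must be the line $\langle a,t(z)\rangle$, and the conclusion is the same. ∎

### 3.4 Existence of a nondegenerate component

We may assume that the normalizations $\tilde C$ form a smooth family over $S$. We may also assume that the singular points, and the other special points used below, are given by sections.

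For $y\in\tilde C$, choose locally holomorphic nonzero representatives $a_y\in W^\vee$ and $z_y\in Z_{a_y}$. They span line bundles $M^{-1}$ and $\Lambda^{-1}$ on $\tilde C$. We also write $y$ for a fiber coordinate, and use a prime for $\partial_y$. Let $\mathcal T_y\subset W^\vee$ be the affine tangent line of the branch at $y$. By Proposition 3.3,
$$t(z_y)\equiv c(y)\,a_y'\pmod{a_y},$$
where $c$ is a meromorphic section of $\Lambda^2M^{-3}K_{\tilde C}^{-1}$, nonzero on each component. Let $D_x$ denote differentiation in $s$ along $z_x$, with fiber coordinates held fixed.

For vector fields on $S$, represented as pairs $(\xi,\phi)$, put
$$\Theta(z,z',z'')=\Omega(D_zz',z'').$$
By (3.1) and its derivative, $\Theta$ is a symmetric trilinear form on $T$. It is divisible by $a$ whenever one argument lies in $Z_a$. Differentiating a field $z=(a\otimes b,a\wedge\psi)$ gives
$$\Theta(z',z,z)=2\,D_{z'}a\wedge a\wedge t(z).\tag{3.4}$$
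Take $z'=z_x$ and $z=z_y$. The left side is divisible by $a_x$. So for general $x,y$, not on a common line component,
$$D_xa_y\equiv B(x,y)\,a_x\pmod{\mathcal T_y}\tag{3.5}$$
with $B$ meromorphic. In other words, the deformation $z_x$ preserves the projection of $C$ from $x$.

**Proposition 3.4.** *Some component of $C$ spans $\mathbb P(W^\vee)$.*

*Proof.* If a component is not a line, then (3.5) shows that its span is stationary along $z_x$ for all $x$ on it. By Lemma 3.1(d), that span is $W^\vee$.

Suppose, then, that all components are lines. No three are coplanar. Indeed, for $x$ on one of three coplanar lines, (3.5) applied to the other two would make their plane stationary. This contradicts Lemma 3.1(d), since $p\ge4$.

On a line $L\subset C$, the section $c$ is holomorphic of odd degree $2\deg\Lambda-1$. So it has a zero $o$. By Proposition 3.3, $a=a_o$ is a singular point of $C$. Let $v\colon T\to W^\vee/\mathbb Ca$ be the velocity of this singular point. By Lemma 3.1(c), $v$ is injective on $Z_a$.

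*Suppose exactly two lines $L,L'$ pass through $a$.* Let $o'$ be the point of $L'$ over $a$. For general $\alpha$ through $a$, the generalized eigenspace of $a$ is a nondegenerate plane. In it, $z_o$ is isotropic by (3.2). Also $z_{o'}$ is orthogonal to $z_o$, by continuity in $\alpha$. Hence $z_{o'}$ is proportional to $z_o$, and $c(o')=0$ as well.

Parametrize $L$ linearly. By (3.4),
$$\Theta(z_x,z_y,z_y)=2c(y)n(x,y),\qquad n(x,y)=D_xa_y\wedge a_y\wedge a'_y .$$
Symmetry of $\Theta$ gives $\partial_y(cn)=2c\,\partial_xn$ on the diagonal. So $n(y,y)c'/c$ is holomorphic, and $n(o,o)=0$. Thus $v(z_o)$ is tangent to $L$. For the same reason it is tangent to $L'$. Hence $v(z_o)=0$, a contradiction.

*Suppose at least three lines pass through $a$.* For general $x\in C$, apply (3.5) to two of these lines that do not contain $x$. Since $x$ is outside their plane, we get
$$v(z_x)\in\mathbb Ca_x\pmod a.\tag{3.6}$$
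Letting $x$ tend to $a$ along three lines shows that $\dim v(Z_a)\ge3$.

For $z,z'\in Z_a$, symmetry of $\Theta$ and the polarization of (3.4) show that $v(z')\wedge t(z)$ is divisible by $v(z)$. Varying $z'$ gives $t(z)\in\mathbb Cv(z)$. Thus $\Theta(z,z,z)=0$ for all $z\in Z_a$, so $\Theta$ vanishes on $Z_a$. By (3.4) again, $t=0$ on $Z_a$. Hence $Z_a$ is isotropic in $T_\alpha$ for every regular $\alpha\in\ker a$.

For general $\alpha$, the space $T_\alpha$ has an eigenbasis of vectors $z_x$. So (3.6) gives
$$v(A_\delta z)(\gamma)=v(A_\gamma z)(\delta),\qquad\gamma,\delta\in\ker a .$$
Take $\gamma$ regular and specialize $\alpha$ to $\gamma$. Then $A_\gamma=0$, so $v(\cdot)(\gamma)$ kills
$$\sum_{\delta\in\ker a}\operatorname{im}A_\delta=Z_a^\perp\supset Z_a.$$
Therefore $v(Z_a)=0$, again a contradiction. ∎

## 4 Recovering the triple cover

Let $C_1$ be the normalization of a component of $C$ that spans $\mathbb P(W^\vee)$. Since $p\ge4$, a general tangent line of $C_1$ misses any given line. By the usual trisecant argument, the line through general points $u\in C_1$ and $x\in C$ therefore contains no third point of $C$.

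### 4.1 A cubic differential

The kernel $B$ plays the role that the bidifferential of [CPT] plays for Jacobians.

**Lemma 4.1.** *On $C_1\times C_1$, the kernel $B$ is holomorphic off the diagonal, and $k(x,y)=(x-y)^2B(x,y)$ is holomorphic near it. The section $\sigma(y)=k(y,y)$ of $\Lambda K_{C_1}^{-2}$ is nonzero, and*
$$3\,(\partial_xk)(y,y)=\sigma'+\sigma c'/c .\tag{4.1}$$

*Proof.* By divisibility,
$$\Theta(z_x,z_y,z_u)=\theta(x,y,u)\,a_x\wedge a_y\wedge a_u$$
with $\theta$ meromorphic and alternating. The only divisors along which the wedge product vanishes are the three diagonals, and it vanishes simply there. So $\theta$ has at most simple poles along the diagonals, and no other poles.

Let $u$ tend to $y$, and compare with (3.4) and (3.5). This shows that $c(y)B(x,y)$ is holomorphic for $x\ne y$. Near the small diagonal, write
$$\theta=\frac{\hat\theta}{(x-y)(y-u)(u-x)}$$
with $\hat\theta$ holomorphic and symmetric. The same comparison gives $2c(y)k(x,y)=\hat\theta(x,y,y)$. Symmetry of $\hat\theta$ now yields (4.1).

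There is no pole of $B$ along $y=\text{const}$, because $a_x\notin\mathcal T_y$ for general $x$. This proves the holomorphy statements.

Finally, letting $x$ tend to $y$ in (3.5) gives
$$D_ya_y\equiv\tfrac12\sigma(y)\,a_y''\pmod{\mathcal T_y}.\tag{4.2}$$
If $\sigma=0$, then $z_y$ lifts to a tangent vector of the family of curves that keeps $[a_y]$ fixed. This contradicts Lemma 3.1(c). ∎

Both $\sigma$ and $c$ are independent of the flat splittings and algebraic over $S$. Indeed, (4.2) describes the derivative of the subspace $\ker a_y\subset\mathcal E$ along $z_y$. Similarly, for $z=(a\otimes b,a\wedge\psi)$, take a section of $F^1\mathcal N$ through the lift of $\alpha\wedge\beta\wedge b$ whose image in $\mathcal V^\vee$ has zero derivative along $z$. Its derivative is $(a\wedge t(z))(\alpha,\beta)\,\mathbf 1$.

The ratio $c/\sigma^2$ is a meromorphic section of $(K_{C_1}M^{-1})^3$. Let $\hat C\to C_1$ be the smooth cyclic cover obtained by taking its cube root. We do not yet know that $\hat C$ is connected. It carries the meromorphic one-forms
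$$\omega_w=a_y(w)\,(c/\sigma^2)^{1/3}dy\quad(w\in W),\qquad\eta_x=B(x,y)\,(c/\sigma^2)^{1/3}dy,$$
all belonging to one character $\chi$ of the covering group.

### 4.2 The variational formula

For general $x$ on any component of $C$, write
$$D_xa_y=B(x,y)a_x+e(x,y)a_y'+f(x,y)a_y,\qquad y\in C_1.\tag{4.3}$$
Then $\tilde D_x=D_x-e\,\partial_y$ is a well-defined meromorphic lift of $z_x$ along the fiber $C_1$. The following is an analogue of Rauch's formula [Ra].

**Proposition 4.2.** *The Lie derivative of $\omega_w$ along $\tilde D_x$ is $a_x(w)\,\eta_x$.*

*Proof.* Fix $s_0$ and $x$, and work near a general point of $C_1$. Change the fiber coordinate and the scale of $a_y$ to first order in $s$, so that $e(x,\cdot)=f(x,\cdot)=0$ at $s_0$. We must show that $D_x(c/\sigma^2)(u)=0$ for general $u$.

Choose a general hyperplane $\alpha$ through $x$ and $u$. On the germ $\Sigma$ of Section 3.3, its intersection points with $C$ give functions $a_1,\dots,a_{2q}$ and mutually orthogonal eigenvector fields $Z_1,\dots,Z_{2q}$. Here the indices $1,2$ correspond to $x,u$. The eigenvalues of $A_\gamma$ are $\lambda_i=a_i(\gamma)/a_i(\beta)$.

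Since $D_xa_u(\alpha)=0$, the coordinate of the second point is stationary along $Z_1$ at $s_0$. Thus $Z_1a_2=B(x,u)a_1$ there.

Differentiating the eigenvector equations gives
$$h_\gamma(Z_i,Z_j,Z_l)=(\lambda_j-\lambda_l)\langle\partial_{Z_i}Z_j,Z_l\rangle\quad(j\ne l),\qquad h_\gamma(Z_i,Z_j,Z_j)=(Z_i\lambda_j)\langle Z_j,Z_j\rangle.\tag{4.4}$$
For $l>2$, the points $a_1,a_2,a_l$ are not collinear. So $\lambda_1-\lambda_l$ and $\lambda_2-\lambda_l$ are independent linear functions of $\gamma$. By (3.3) and (4.4), both $\partial_{Z_1}Z_2$ and $\partial_{Z_2}Z_1$ are then orthogonal to $Z_l$. Hence
$$[Z_1,Z_2]=\mu_1Z_1+\mu_2Z_2 .$$
We show that $D_xc(u)=2\mu_2c(u)$ and $D_x\sigma(u)=\mu_2\sigma(u)$.

*The derivative of $c$.* From $Z_1a_2=B(x,u)a_1$ we get
$$Z_1\lambda_2=(\lambda_1-\lambda_2)\,Z_1\log a_2(\beta).$$
Together with (3.3) and (4.4), this gives
$$\langle\partial_{Z_2}Z_1,Z_2\rangle=\langle Z_2,Z_2\rangle\,Z_1\log a_2(\beta).$$
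Consequently
$$Z_1\log\langle Z_2,Z_2\rangle=2\mu_2+2Z_1\log a_2(\beta).$$
By (3.2), $\langle Z_2,Z_2\rangle=-2a_2(\beta)^2c(u)\,a'_u(\alpha)$. Moreover $D_xa'_u(\alpha)=0$, since $a_x(\alpha)=0$. Thus $D_xc(u)=2\mu_2c(u)$.

*The derivative of $\sigma$.* Let $y$ be another general point of $C_1$. By (4.3), for $i=1,2$ there are operators $\tilde Z_i=Z_i-e_i\partial_y-f_i$ with $\tilde Z_ia_y=B_i(y)a_i$. The operator
$$[\tilde Z_1,\tilde Z_2]-\mu_1\tilde Z_1-\mu_2\tilde Z_2$$
has order one and differentiates only in $y$. It therefore sends $a_y$ into $\mathcal T_y$.

By (3.5) and the equation $a_1(\alpha)=0$, we have $Z_2a_1\equiv\rho\,a_2\pmod{a_1}$ for some scalar $\rho$. The vectors $a_1,a_2$ are independent modulo $\mathcal T_y$. Taking the coefficient of $a_2$ at $s_0$ gives
$$(D_xB)(u,y)=\mu_2B(u,y)+\rho\,B(x,y).$$
Multiply by $(u-y)^2$ and let $y$ tend to $u$. We obtain $D_x\sigma(u)=\mu_2\sigma(u)$. ∎

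**Lemma 4.3.** *The section $c$ is holomorphic on $C_1$, and $c/\sigma^2$ has poles of order at most two. Hence the forms $\omega_w$ are holomorphic on $\hat C$.*

*Proof.* Suppose $c/\sigma^2$ has order $m<0$ along a section of the family, which we take to be $y=0$. It suffices to show that $c$ has no pole there and that $\sigma$ has at most a simple zero.

For general $x\in C_1$, choose $\alpha$ with $a_x(\alpha)=0\ne a_0(\alpha)$. Write $\omega_\alpha^3=r\,y^m\,dy^3$ with $r$ a unit. Proposition 4.2 gives
$$D_xr/r=e\,(r'/r+m/y)+3e' .$$
The left side is holomorphic. If $e$ had order $j\le0$ at $y=0$, the right side would have a pole, because $m+3j\ne0$. So $e(x,0)=0$, and (4.3) becomes
$$D_xa_0\equiv x^{-2}k(x,0)\,a_x\pmod{a_0}.$$
By Lemma 3.1(c), the right side has a nonzero limit as $x\to0$.

If $\sigma$ has a multiple zero, then (4.1) gives $k(x,0)=O(x^2)$, and the limit is zero.

If $c$ has a pole, then (4.1) forces $\sigma(0)=0$, so $k(x,0)=O(x)$. Since $t(z_y)$ is holomorphic, we also have $a_0'\in\mathbb Ca_0$. Then $a_x=O(x^2)$ modulo $a_0$, and the limit is again zero. ∎

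### 4.3 The periods

Call a connected cyclic triple cover *of type $(g,n)$* if its base has genus $g$ and it has $n$ branch points, all with the same local monodromy. Such a cover is given by a line bundle $L$ and an isomorphism $L^3\cong\mathcal O(D)$, with $D$ reduced of degree $n$. A family is *complete* if it maps dominantly and generically finitely to the moduli space of these covers.

**Theorem 4.4.** *If $\nu\neq0$ and $\dim S=3q$, then $\mathbb K=\mathbb Q(\sqrt{-3})$, and $\mathcal A$ is isogenous to the Prym scheme of a complete family of covers of type $(2q-p+1,\ 3p-3q)$.*

*Proof.* Let $\mathcal E'$ be the variation with fibers $H^1(\hat C)_\chi$, and put $j(w)=[\omega_w]\in\mathcal E'$.

*The map $j$ extends to a flat map.* For general $\alpha$, the space $T_\alpha$ is spanned by the $z_x$ with $a_x(\alpha)=0$. By Proposition 4.2, $\nabla_zj(\alpha)=0$ for all $z\in T_\alpha$. By continuity this holds for every regular $\alpha$. Hence
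$$\nabla_zj(\alpha)=Y_\alpha(\xi\alpha)\qquad(z\in T)$$
for a unique linear map $Y_\alpha\colon Q\to\mathcal E'_s$. It depends holomorphically on $[\alpha]\in\mathbb P(W)$ outside codimension two, so it is independent of $\alpha$.

Thus $dj=Y\,d\tau$, and $dY\wedge d\tau=0$. Apply the last equation to $\alpha$, with one tangent vector in $T_\alpha$ and the other arbitrary. This shows that $dY$ vanishes on $T_\alpha$. The spaces $T_\alpha$ span $T$, so $Y$ is constant. Therefore $j$ is the restriction to $\mathcal E^{1,0}$ of a flat map $J\colon\mathcal E\to\mathcal E'$. This extension is unique, and hence globally defined. It is injective because $\mathcal E$ is irreducible.

Every flat map from $\mathcal E$ to a complex variation with Hodge types $(1,0)$ and $(0,1)$ preserves those types. Indeed, its components of types $(1,-1)$ and $(-1,1)$ are flat by the theorem of the fixed part. They have nonzero kernels, so they vanish.

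*The family of covers is complete.* Write $z_x=(a_x\otimes b_x,\,\cdot\,)$. Proposition 4.2 gives $J(b_x)=[\eta_x]$. For general $x\in C_1$, Lemmas 4.1 and 4.3 show that the only poles of $\eta_x$ are double poles over $x$. Its cup product with a holomorphic form of character $\bar\chi$ is therefore a nonzero multiple of the value of that form over $x$. So $J$ is surjective on $(0,1)$-parts, and $h^{0,1}(\mathcal E')=q$.

Let $g$ be the genus of $C_1$. The map from $S$ to the moduli space of covers is generically finite. Indeed, on a fiber of this map $\mathcal E$ has finite monodromy. So do its Galois conjugates, and $\mathcal A$ is isotrivial there.

If $\hat C$ were disconnected, we would have $q=g$ and $\dim S<3g$, which is impossible. So $\hat C$ is connected. Let $n_1$ and $n_2$ count the points at which the order of $c/\sigma^2$ is congruent to $1$ and $2$ modulo $3$. The Chevalley–Weil formula gives
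$$h^{1,0}(\mathcal E')=g-1+\tfrac{2n_1+n_2}3,\qquad h^{0,1}(\mathcal E')=g-1+\tfrac{n_1+2n_2}3 .$$
Hence
$$3q=\dim S\le3g-3+n_1+n_2=3q-n_2 .$$
So $n_2=0$, and the family is complete.

*The map $J$ is an isomorphism.* The orthogonal complement of $J(\mathcal E)$ is flat and of type $(1,0)$. The Kodaira–Spencer map is onto the invariant deformations of $\hat C$. So a form in this complement has zero product with every holomorphic form of character $\bar\chi$. Since $q>0$, the complement is zero. The formulas above now give $g=2q-p+1$ and $n_1=3p-3q$.

Finally, $\mathcal H^1$ of $\mathcal A$ and $\mathcal H^1$ of the Prym scheme are irreducible rational local systems with a common complex constituent. They are therefore isomorphic. The isomorphism preserves Hodge types, by the argument given for $J$, and so defines an isogeny. Comparing endomorphism algebras gives $\mathbb K=\mathbb Q(\sqrt{-3})$. ∎

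### 4.4 The Prym–Ceresa normal function

We use the following theorem of Collino and Pirola [CP, Sections 1–2]. Let $\alpha,\beta$ be independent holomorphic forms on a curve, both killed by a first-order deformation $z$. The infinitesimal invariant of the Ceresa cycle vanishes on $z\otimes\alpha\wedge\beta\wedge\bar\omega$ for all holomorphic $\omega$ orthogonal to $\alpha,\beta$ if and only if $z$ is supported on the base divisor of $\langle\alpha,\beta\rangle$.

Apply this to $\hat C$, with $U=\langle\alpha,\beta\rangle$ of character $\chi$ and $z$ invariant. Since $\chi^3=1$, only $\bar\omega$ of character $\chi$ can contribute. For the Prym–Ceresa normal function $\nu_0$, taken in $\mathcal V_0$, we obtain
$$R_U=\{\text{invariant deformations supported on the base divisor of }U\}.\tag{4.5}$$

**Theorem 4.5.** *Let $p\ge4$ and $q\le p\le2q+1$. The Prym varieties of covers of type $(2q-p+1,3p-3q)$ form a Hodge generic family with $3q$ moduli, and $\nu_0\ne0$. In Theorem 4.4, the normal function $\nu$ is a $\mathbb K$-multiple of $\nu_0$.*

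*Proof.* Write $C$ for the base curve. We have $\mathcal E^{1,0}=H^0(K_CL^2)$ and $\mathcal E^{0,1}=H^0(K_CL)^\vee$. The moduli space of covers has tangent space $H^0(K_C^2(D))^\vee$, of dimension $3q$.

The system $|K_CL^2|$ has no base points. For $n>0$, its degree is at least $2g$. For $n=0$, a base point would make $C$ have gonality at most three, whereas $C$ is general of genus $p+1\ge5$. In that case $|K_CL|$ has no base points either.

Thus a general pencil $U$ has no base points on $\hat C$, and $R_U=0$ by (4.5). But the deformations killing $U$ form a space of dimension at least $q$, and they would all lie in $R_U$ if $\nu_0$ were zero. So $\nu_0\ne0$.

The monodromy Lie algebra contains the rank-one operators $a_x\otimes b_x$ given by Schiffer variations, together with their adjoints. These act irreducibly. An irreducible semisimple Lie algebra containing an operator of rank one is $\mathfrak{sl}$ or $\mathfrak{sp}$ [GQS]. In the symplectic case, $p=q$ and the systems $|K_CL^2|$ and $|K_CL|$ define the same map. This would make $L$ trivial. So the monodromy is full.

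The very general fiber of $\mathcal V_0$ is therefore simple of level three. Hence $\nu_0$ is locally constant along the very general fiber of the Prym map, since the cycles along it are algebraically equivalent. A tangent vector to that fiber lies in $R_U$, and so is zero. The Prym varieties thus have $3q$ moduli.

Now let $\nu$ be as in Theorem 4.4, and form $\nu_0$ from the covers constructed there. By that proof, $M=K_CL^2$, and $b_x$ is evaluation at $x$. So $z_x$ is the Schiffer variation at $x$, and $\Lambda=K_C^2(D)$. By (4.5), $C_1$ is also a component of the curve attached to $\nu_0$, with the same vectors $z_x$. It therefore has the same $\sigma$.

By Lemma 4.3, the sections $c$ and $c_0$ attached to $\nu$ and $\nu_0$ are holomorphic. They are nonzero sections of $\Lambda^2M^{-3}K_C^{-1}$, which has degree zero. So $c=\kappa c_0$ for a function $\kappa$ on $S$. The corresponding flat maps satisfy $J=\kappa^{1/3}J_0$ on $\mathcal E^{1,0}$. Thus $\kappa^{1/3}$ is an eigenvalue of the flat endomorphism $J_0^{-1}J$, and $\kappa$ is constant.

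If $\nu$ and $\nu_0$ were independent over $\mathbb K$, Section 3 would apply to $\nu-\kappa\nu_0$. For this combination, $z_x\in Z_{a_x}$ and $t(z_x)=0$ for every $x\in C_1$. This contradicts Proposition 3.3. ∎

**Corollary 4.6.** *The first theorem of the introduction holds.*

*Proof.* Up to Tate twist, the quotients of $H^3(A)$ and $H^{4p-3}(A)$ by their maximal level-one substructures are sums of the same two simple Hodge structures. These correspond to the last two rows of the table in Section 2.3, where the bounds are $3p$ and $3p-2$.

A nonzero value of $\overline{\mathrm{AJ}}$ spreads out to a nonzero normal function in one of them. So $\dim S\le3p$. When equality holds, only $\bigwedge^3_{\mathbb K}$ can contribute, and Theorems 4.4 and 4.5 apply.

It remains to compute the rank. Suppose $\nu_1,\nu_2$ are $\mathbb K$-independent normal functions over a complete Prym family. Sections 3 and 4.1–4.3 attach a family of covers to each complex combination $\nu_1+\lambda\nu_2$. At a very general point $s$, their Prym varieties are all isogenous to $A_s$. There are only countably many germs of such families, because isogenies are countable and the Prym map is generically finite. Hence two distinct values of $\lambda$ give the same family of covers, with the same identification of $\mathcal E$ up to a scalar. The last two paragraphs of the preceding proof then produce a nontrivial combination of $\nu_1,\nu_2$ with $t=0$ along $C_1$, a contradiction.

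So the normal functions form a $\mathbb K$-line. The action of $\mathbb K$ and the Lefschetz isomorphism between the two degrees, together with its inverse, are induced by algebraic correspondences on $A$. The image of $\overline{\mathrm{AJ}}$ is therefore this whole line in both degrees, and has rank two. ∎
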